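\documentclass[11pt,a4paper]{amsart}

\usepackage{lmodern,microtype,mathtools,amssymb,enumerate}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Characteristic classes of bundles of symplectic 4-manifolds]{Characteristic classes of bundles of symplectic 4-manifolds and the Nielsen realization problem}
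\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be an iterated fiber sum of a Lefschetz fibration with surjective monodromy. We prove that the generalized Miller--Morita--Mumford classes of $M$-bundles associated to the Hirzebruch $L$-polynomials are algebraically independent, in a range of degrees that tends to infinity with the genus once there are enough summands. These manifolds are simply connected, irreducible and symplectic, and they include projective surfaces of general type. As a consequence, no finite-index subgroup of $\pi_0\Diff(M)$ lifts to $\Diff(M)$. The proof uses a group-completion argument to turn stable homology classes of the moduli space of curves into families of Lefschetz fibrations.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed oriented smooth $4$-manifold and $\Diff(M)$ is its group of orientation-preserving $C^2$-diffeomorphisms. Evaluating $c\in H^j(B\SO(4);\Q)$ on the vertical tangent bundle of the universal $M$-bundle and integrating over the fibers produces a \emph{generalized Miller--Morita--Mumford class} $\kappa_c\in H^{j-4}(B\Diff(M);\Q)$. We study the classes
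\[\kappa_{\ca L_{i+1}}\in H^{4i}(B\Diff(M);\Q),\qquad i\geq 1,\]
of the Hirzebruch $L$-polynomials. They measure the failure of the signature to be multiplicative in $M$-bundles.

Miller and Morita \cite{Miller,Morita} proved that the analogous classes of surface bundles become algebraically independent as the genus grows. In dimension four this is known after taking the connected sum with many copies of $S^2\times S^2$ \cite{GRW}, an operation that kills the Seiberg--Witten invariants. Without it, gauge theory can impose relations among the $\kappa_c$, as Baraglia showed for definite manifolds \cite{Baraglia}. Among simply connected irreducible manifolds, the known case is the $K3$ manifold: Giansiracusa, Kupers and Tshishiku \cite{GKT} proved that there $\kappa_{\ca L_{i+1}}\neq0$ for $i\le 8$. However, since $b^+=3$, those classes are all multiples of powers of a single one. We shall see that no relation among the $\kappa_{\ca L_{i+1}}$ holds for all simply connected irreducible $4$-manifolds.

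Let $X\to S^2$ be a Lefschetz fibration of genus $g$, with homotopically non-trivial vanishing cycles. It is described by a factorization of the identity into right-handed Dehn twists, and we say it has \emph{surjective monodromy} if these twists generate the mapping class group of the fiber. We write $X(m)$ for the fiber sum of $m$ copies of $X$, described by repeating the factorization $m$ times. For instance, the $K3$ manifold is $X(2)$ for the rational elliptic surface $X$.

\begin{mainthm}\label{thm:A}
Let $k\geq1$, and let $X\to S^2$ be a Lefschetz fibration of genus $g\geq 6k+4$ with surjective monodromy. For all sufficiently large $m$, the homomorphism
\[\Q[\kappa_{\ca L_2},\kappa_{\ca L_3},\ldots]\lra H^*(B\Diff(X(m));\Q)\]
is injective in degrees $*\le 4k$.
\end{mainthm}

For $m\geq2$ the manifold $X(m)$ is simply connected, symplectic and irreducible (Remark \ref{rmk:irreducible}). Examples are the smooth hypersurfaces of tridegree $(3,b,m)$ in $(\C P^1)^3$ with $b\geq 3k+3$, which are minimal surfaces of general type (Example \ref{ex:tridegree}). It follows from Theorem \ref{thm:A} that, for large $m$, the rational cohomology of the arithmetic group $\Aut(H_2(X(m)))$ injects into that of $B\Diff(X(m))$ in degrees $*\le4k$ (Remark \ref{rmk:borel}).

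Write $\Mod(M)=\pi_0\Diff(M)$ for the mapping class group. Together with Bott's vanishing theorem, Theorem \ref{thm:A} gives a four-dimensional version of Morita's non-lifting theorem \cite{Morita}.

\begin{mainthm}\label{thm:B}
Let $X\to S^2$ be a Lefschetz fibration of genus $g\geq16$ with surjective monodromy. For all sufficiently large $m$, the surjection $\Diff(X(m))\to\Mod(X(m))$ does not split over any subgroup of finite index.
\end{mainthm}

Both results are local. For each $k$ we find one compact $4$-manifold $W$ such that the conclusion of Theorem \ref{thm:A} holds for \emph{every} closed oriented $4$-manifold containing $W$, already on the diffeomorphisms supported in $W$ (Theorem \ref{thm:local}). The same goes for Theorem \ref{thm:B}. In particular the classes stay independent when a disc is fixed, and the conclusions survive connected sums, fiber sums and surgeries performed outside $W$.

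The statement of Theorem \ref{thm:B} was proved for the $K3$ manifold in \cite{GKT}. Later work on Nielsen realization in dimension four \cite{BK,FL,Konno,AB,LinSha} concerns finite subgroups, and its obstructions disappear on a subgroup of finite index that avoids them. The solution of Zimmer's conjecture \cite{BFH} prevents many arithmetic groups from acting smoothly on a $4$-manifold, but $\Mod(M)$ maps to such a group with a kernel that is not understood. To our knowledge, Theorem \ref{thm:B} gives the first simply connected irreducible $4$-manifolds other than $K3$ for which lifting is known to fail on every subgroup of finite index.

There is no Torelli theorem or large complex moduli space to use here, so the bundles are built topologically. We regard a Lefschetz fibration as a map from $S^2$ to a moduli space of nodal curves that meets the boundary divisor positively. Proposition \ref{prop:positive} shows that, after stabilization, families of such maps detect the Miller--Morita--Mumford classes of surface bundles. The idea of stabilizing by fiber sums is due to Auroux \cite{Auroux}, who used it to classify Lefschetz fibrations stably. Our monoid of positive maps is a variant of the Hurwitz monoids of Ellenberg, Venkatesh and Westerland \cite{EVW}, whose deloopings were studied by Bianchi \cite{Bianchi}; we do not use their results.

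Our method gives no explicit bound on $m$ and does not apply in genus one. In particular, it does not answer the question in \cite{GKT} of whether the classes $\kappa_{\ca L_{i+1}}$ of the $K3$ manifold survive when a disc is fixed. It also says nothing about realization by homeomorphisms.

\section{Families of nodal curves}\label{sec:nodal}

In this section we describe a parameter space for Lefschetz fibrations, and express their Miller--Morita--Mumford classes in terms of it. Fix $g\geq3$, and let $G$ be the mapping class group of a closed oriented surface $\Sigma_g$ of genus $g$.

Let $\ca M\subset\overline{\ca M}_g$ be the open substack of irreducible stable curves with at most one node. To replace it by a manifold, fix a large integer $s$ and let $N$ be the moduli space of pairs $(C,\iota)$, where $C\in\ca M$ and $\iota\colon H^0(C,\omega_C^{\otimes3})\to\C^s$ is an injective linear map. Since $\omega_C^{\otimes 3}$ is very ample, such pairs have no automorphisms and $N$ is a connected complex manifold. The map $N\to\ca M$ is a bundle of Stiefel manifolds, whose connectivity tends to infinity with $s$. We use the following standard facts \cite{DM}.

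\begin{enumerate}[(i)]
\item The universal curve $\pi\colon\ca C\to N$ is a proper holomorphic map of complex manifolds. Its critical values form a smooth connected divisor $\Delta\subset N$, and each singular fiber contains one critical point. Near that point there are coordinates in which $\pi(x,y,w)=(xy,w)$.
\item The complement $N^\circ=N\setminus\Delta$ has fundamental group $G$. Its higher homotopy groups vanish in a range of degrees that tends to infinity with $s$. The positively oriented meridians of $\Delta$ represent the right-handed Dehn twists about non-separating curves.
\end{enumerate}

\begin{deftn}
A smooth map from an oriented surface to $N$ is \emph{positive} if it is transverse to $\Delta$ and every intersection point has sign $+1$.
\end{deftn}

This definition makes sense for any manifold $N$ with a closed cooriented submanifold $\Delta$ of codimension two. For $i\geq1$ we define
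\[\gamma_i\coloneqq\pi_!\,\ca L_{i+1}(T\ca C-\pi^*TN)\in H^{4i+2}(N;\Q),\]
where $\pi_!$ is the Gysin homomorphism of the proper oriented map $\pi$.

\begin{lem}\label{lem:pullback}
Let $B$ be a closed oriented manifold of dimension $4i$, and let $u\colon B\times S^2\to N$ be a smooth map that is positive on each $\{b\}\times S^2$. Then the pullback $E=u^*\ca C$ is a smooth bundle over $B$. Its fibers are Lefschetz fibrations over $S^2$ with non-separating vanishing cycles, and
\[\langle\kappa_{\ca L_{i+1}}(E),[B]\rangle=\langle u^*\gamma_i,[B\times S^2]\rangle.\]
\end{lem}

\begin{proof}
At a critical point the image of $d\pi$ is the tangent space of $\Delta$. So each $u_b=u|_{\{b\}\times S^2}$ is transverse to $\pi$, and $E\to B$ is a proper submersion. In the coordinates of (i), positivity says that the first component of $u_b$ is an orientation-preserving chart of $S^2$. Then $(x,y)$ is an orientation-preserving chart of the fiber $E_b$, and in these charts the projection $E_b\to S^2$ is $(x,y)\mapsto xy$. Thus $E_b\to S^2$ is a Lefschetz fibration, and its vanishing cycles are non-separating by (ii).

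Omitting pullbacks from the notation, there is an exact sequence of bundles over $E$
\[0\lra T_vE\lra TS^2\oplus T\ca C\lra TN\lra0.\]
As $TS^2$ is stably trivial, $\ca L_{i+1}(T_vE)$ is the pullback of $\ca L_{i+1}(T\ca C-\pi^*TN)$. The formula follows because Gysin homomorphisms commute with transverse base change.
\end{proof}

We need two more properties of the pair $(N,\Delta)$.

\begin{lem}\label{lem:monoid}
Every element of $G$ is a product of positively oriented meridians of $\Delta$.
\end{lem}

\begin{proof}
The twists about non-separating curves generate $G$ and are all conjugate. The chain relation $(t_1\cdots t_{2g})^{4g+2}=1$ expresses the inverse of one of them as a product of right-handed ones \cite{FM}.
\end{proof}

Take $s$ so large that $\pi_j(N^\circ)=0$ for $2\le j\le 4i+2$. Then $H^{4i+2}(BG;\Q)\cong H^{4i+2}(N^\circ;\Q)$, and we let $\alpha_i\in H^{4i+2}(BG;\Q)$ correspond to the restriction of $\gamma_i$.

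\begin{lem}\label{lem:sphere}
If $g\geq6i+4$, there is a CW complex $\Sigma$ with the integral homology of $S^{4i+2}$ and a map $\Sigma\to BG$ under which $\alpha_i$ pulls back to a non-zero class.
\end{lem}

\begin{proof}
Over $N^\circ$, the virtual bundle $T\ca C-\pi^*TN$ is the vertical tangent bundle of a surface bundle. If $e$ is its Euler class, then its total $L$-class is $e/\tanh e$, and all coefficients of even powers of $e$ in this series are non-zero. So $\alpha_i$ is a non-zero multiple of the classical Miller--Morita--Mumford class $\kappa_{2i+1}=\pi_!(e^{2i+2})$.

The theorem of Madsen and Weiss \cite{MW} and homological stability \cite{Wahl} say that $\Q[\kappa_1,\kappa_2,\ldots]\to H^*(BG;\Q)$ is an isomorphism in degrees $*\le(2g-2)/3$. This range includes $d=4i+2$. Since $G$ is perfect, the plus construction $BG^+$ is simply connected. The map $BG^+\to\prod_jK(\Q,2j)$ given by the $\kappa_j$ is a rational homology isomorphism in degrees $*\le d$, hence is surjective on $\pi_d\otimes\Q$. So $\kappa_{2i+1}$ is non-zero on some map $S^d\to BG^+$. Let $\Sigma$ be a CW model for the homotopy pullback of $BG\to BG^+$ along this map. The projection $\Sigma\to S^d$ has acyclic homotopy fibers, so $\Sigma$ has the required properties.
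\end{proof}

\section{Positive maps and group completion}\label{sec:positive}

In this section $N$ is any connected smooth manifold, and $\Delta\subset N$ is a cooriented submanifold of codimension two that is closed as a subset. We write $N^\circ=N\setminus\Delta$, fix a base point $\ast\in N^\circ$, and set $G=\pi_1(N^\circ,\ast)$. We prove the following.

\begin{prop}\label{prop:positive}
Let $d\geq4$ and $\gamma\in H^d(N;\Q)$. Suppose that:
\begin{enumerate}[\rm(a)]
\item every element of $G$ is a product of positively oriented meridians of $\Delta$;
\item $\pi_j(N^\circ)=0$ for $2\le j\le d$;
\item the class $\alpha\in H^d(BG;\Q)$ corresponding to $\gamma|_{N^\circ}$ is non-zero on some map $\Sigma\to BG$, where $\Sigma$ is a CW complex with the integral homology of $S^d$.
\end{enumerate}
Then there are a closed connected oriented manifold $B$ of dimension $d-2$ and a smooth map $u\colon B\times S^2\to N$ such that $u$ is positive on each $\{b\}\times S^2$, equals $\ast$ on $B\times D$ for some disc $D\subset S^2$, and satisfies $\langle u^*\gamma,[B\times S^2]\rangle\neq0$.
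\end{prop}

We assume (a)--(c) for the rest of the section. Homology has rational coefficients unless we say otherwise.

\subsection{A monoid of positive maps}
Let $\ca P$ be the space of pairs $(r,u)$, where $r\geq0$ and
\[u\colon\R\times(-\infty,1]\lra N\]
is a positive map that equals $\ast$ outside $[0,r]\times[0,1]$ and sends the top edge $\R\times\{1\}$ into $N^\circ$. We give it the $C^\infty$-topology. Placing rectangles side by side makes $\ca P$ a topological monoid. Restriction to the top edge defines a homomorphism
\[\partial\colon\pi_0\ca P\lra G,\]
which is surjective by (a). We set $S=\partial^{-1}(1)$.

We call $(r,u)$ \emph{capped} if the extension of $u$ to $\R^2$ by the constant value $\ast$ is smooth. The capped elements form a submonoid $\ca P^{\mathrm{cap}}$.

\begin{lem}\label{lem:slide}
The two maps $\ca P^{\mathrm{cap}}\times\ca P\to\ca P$ given by $(u,v)\mapsto uv$ and $(u,v)\mapsto vu$ are homotopic.
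\end{lem}

\begin{proof}
As $\theta$ goes from $1$ to $2$, deform $u$ through the maps $u(x,\theta y)$ and $v$ through the maps $v(x,1-\theta(1-y))$. The first deformation makes sense because $u$ is capped. At the end, $u$ is supported in the strip $0\le y\le\frac12$ and $v$ in the strip $\frac12\le y\le1$. Now translate them horizontally past each other, and undo the deformations. We have only used orientation-preserving reparametrizations, so all maps are positive.
\end{proof}

\begin{lem}\label{lem:cap}
Let $B$ be a closed manifold of dimension at most $d-2$, and let $f\colon B\to\ca P$ be a map whose image lies in components belonging to $S$. Then $f$ is homotopic to a map into $\ca P^{\mathrm{cap}}$ for which $r$ is constant and the adjoint $B\times\R^2\to N$ is smooth.
\end{lem}

\begin{proof}
We first make $r$ constant and push the supports away from the left, right and bottom edges. Positivity is a $C^1$-open condition, so we may then assume that the adjoint of $f$ is smooth. All the maps $f(b)$ avoid $\Delta$ in a common strip along the top edge. By reparametrizing in this strip, we make them independent of $y$ near $y=1$.

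The top edges define a map from $B$ to the identity component $\Omega_0N^\circ$ of the loop space. This component is $(d-1)$-connected by (b), so the map is null-homotopic. Choose a smooth null-homotopy that is stationary near its ends, attach it along the top edge, and rescale vertically. This creates no new intersections with $\Delta$, and the resulting family is capped. Attaching increasing initial segments of the null-homotopy gives a homotopy from $f$ to this family.
\end{proof}

\subsection{Its classifying space}
Let $Y=B\ca P$ and $\widehat G=\pi_1(Y)$. The group $\widehat G$ is the group completion of $\pi_0\ca P$, so $\partial$ extends to a surjection $\widehat G\to G$.

We use the group-completion theorem in the following form \cite[Proposition 1 and Remark 2]{MS}. If $P$ is a topological monoid and the localization $H_*(P)[\pi_0^{-1}]$ of its Pontryagin ring can be computed by right fractions, then the natural map $H_*(P)[\pi_0^{-1}]\to H_*(\Omega BP)$ is an isomorphism.

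\begin{lem}\label{lem:central}
The following hold.
\begin{enumerate}[\rm(1)]
\item The space $H_j(\Omega_0Y)$ is spanned by classes $xz^{-1}$, where $z\in S$ and $x\in H_j(\ca P)$ is supported on a component belonging to $S$.
\item The kernel of $\widehat G\to G$ is central.
\item The group $\widehat G$ acts trivially on $\pi_j(Y)\otimes\Q$ for $2\le j\le d-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:cap} with $B$ a point, each component in $S$ contains a capped map. So by Lemma \ref{lem:slide} the elements of $S$ are central in $H_*(\ca P)$. Given $a\in\pi_0\ca P$, choose $a'$ with $\partial a'=(\partial a)^{-1}$, so that $aa'$ and $a'a$ lie in $S$. For $x\in H_*(\ca P)$ we have $x(aa')=a(a'x)$, and if $ax=0$ then $x(a'a)=a'ax=0$. These are the conditions for a calculus of right fractions. Inverting $S$ inverts every $a$, so
\[H_*(\Omega Y)\cong H_*(\ca P)[S^{-1}].\]
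If $x$ is supported on the component $a$, then $xz^{-1}$ is supported on the component $az^{-1}\in\widehat G$. Every element of $\widehat G$ has this form. If it maps to $1\in G$, then $a\in S$. This proves (1) and (2).

Now let $1\le j\le d-2$, and let $x$ be as in (1). Rational homology is spanned by the images of fundamental classes of closed oriented manifolds, so by Lemma \ref{lem:cap} the class $x$ comes from $\ca P^{\mathrm{cap}}$. By Lemma \ref{lem:slide} it commutes with $\pi_0\ca P$. Thus the conjugation action of $\widehat G$ on $H_j(\Omega_0Y)$ is trivial. The rational Hurewicz map of a connected $H$-space is injective \cite[Appendix]{MM}, so the action on $\pi_j(\Omega_0Y)\otimes\Q=\pi_{j+1}(Y)\otimes\Q$ is trivial too.
\end{proof}

\subsection{Detecting $\gamma$}
Let $K=K(\Q,d)$, and represent $\gamma$ by a based map $\gamma\colon N\to K$. Let $\Phi$ be the homotopy fiber of its restriction to $N^\circ$. A point of $\Phi$ is a point $p\in N^\circ$ together with a path in $K$ from the base point to $\gamma(p)$. By (b),
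\[\pi_1(\Phi)=G,\qquad\pi_j(\Phi)=0\ \text{ for }2\le j\le d-2,\qquad\pi_{d-1}(\Phi)=\Q.\]
Moreover, the Postnikov truncation $\Phi_{d-1}$ is the homotopy fiber of $\alpha\colon BG\to K$, so its $k$-invariant is $\pm\alpha$.

An element $(r,u)\in\ca P$ determines the Moore loop
\[[0,r]\ni x\longmapsto\big(u(x,1),\ \gamma\circ u(x,-)\big)\in\Phi.\]
This defines a homomorphism of monoids $\ca P\to\Omega\Phi$, and hence a map $\phi\colon Y\to\Phi$ such that $\Omega\phi$ extends it. On fundamental groups, $\phi$ induces the surjection $\widehat G\to G$.

\begin{lem}\label{lem:detect}
The homomorphism $\phi_*\colon\pi_{d-1}(Y)\to\pi_{d-1}(\Phi)=\Q$ is non-zero.
\end{lem}

\begin{proof}
Let $Y'$ be the fiberwise rationalization of $Y\to B\widehat G$ \cite[Chapter I, \S8]{BousfieldKan}. It has fundamental group $\widehat G$ and higher homotopy groups $\pi_j(Y)\otimes\Q$. The map $Y\to\Phi_{d-1}$ extends over $Y'$, because $\pi_{d-1}(\Phi)$ is a rational vector space. Write $Y'_j$ for the Postnikov truncations of $Y'$. By naturality, the change of coefficients along $\phi_*$ sends the $k$-invariant in $H^d(Y'_{d-2};\pi_{d-1}(Y'))$ to the pullback of $\pm\alpha$. So if $\phi_*=0$, then $\alpha$ vanishes on $Y'_{d-2}$.

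On the other hand, the map $\Sigma\to BG$ of (c) lifts to $Y'_{d-2}$. The obstruction to lifting it to $Y_1'=B\widehat G$ lies in $H^2(\Sigma;\ker(\widehat G\to G))$. The subsequent obstructions lie in $H^{j+1}(\Sigma;\pi_j(Y)\otimes\Q)$ for $2\le j\le d-2$. By Lemma \ref{lem:central} all these coefficient systems are trivial. Since $\Sigma$ has the integral homology of $S^d$, all these groups vanish. As $\alpha$ is non-zero on $\Sigma$, it cannot vanish on $Y'_{d-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
The space $\Omega_0\Phi$ is $(d-3)$-connected, so $H_{d-2}(\Omega_0\Phi)=\pi_{d-1}(\Phi)=\Q$. By Lemma \ref{lem:detect}, the map $H_{d-2}(\Omega_0Y)\to H_{d-2}(\Omega_0\Phi)$ is non-zero. Elements of $S$ map to the identity component of $\Omega\Phi$. Hence by Lemma \ref{lem:central}(1) there is a class in $H_{d-2}(\ca P)$, supported on a component in $S$, whose image in $H_{d-2}(\Omega_0\Phi)$ is non-zero. We may assume that it is $f_*[B]$ for a map $f\colon B\to\ca P$ from a closed connected oriented manifold.

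By Lemma \ref{lem:cap} we may further assume that $f$ is a smooth family of capped maps, all supported in one rectangle. Its adjoint extends to a smooth map $u\colon B\times S^2\to N$, equal to $\ast$ near $B\times\{\infty\}$ and positive on each $\{b\}\times S^2$. On capped maps the top edge is constant, so the composite $B\to\ca P\to\Omega\Phi$ factors through the adjoint $B\to\Omega^2K$ of $\gamma\circ u$. This adjoint is therefore non-zero on $[B]$. Its value in $H_{d-2}(\Omega^2K)=\Q$ is $\pm\langle u^*\gamma,[B\times S^2]\rangle$.
\end{proof}

\section{Miller--Morita--Mumford classes of fiber sums}\label{sec:sums}

For a compact $4$-manifold $W$, let $\Diff_\partial(W)$ be the group of diffeomorphisms that are the identity near the boundary. An embedding $W\subset M$ induces a homomorphism $\Diff_\partial(W)\to\Diff(M)$, by extending by the identity. We shall deduce Theorem \ref{thm:A} from the following stronger statement.

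\begin{thm}\label{thm:local}
Let $k\geq1$ and $g\geq6k+4$. There is a Lefschetz fibration $W\to D^2$ of genus $g$, with non-separating vanishing cycles and trivial monodromy along the boundary, that has the following property. For every orientation-preserving embedding of $W$ into a closed oriented $4$-manifold $M$, the composite
\[\Q[\kappa_{\ca L_2},\kappa_{\ca L_3},\ldots]\lra H^*(B\Diff(M);\Q)\lra H^*(B\Diff_\partial(W);\Q)\]
is injective in degrees $*\le4k$.
\end{thm}

We abbreviate $\ell_i=\kappa_{\ca L_{i+1}}$. For $i\geq1$, this class is defined for any smooth bundle $E\to B$ of compact oriented $4$-manifolds that is trivialized near the boundary. To see this, choose a connection on $T_vE$ that near the boundary is pulled back from the fiber. The Chern--Weil form of $\ca L_{i+1}$ has degree at least $8$, so it vanishes wherever the connection is pulled back from a $4$-manifold. Integrating it over the fibers gives a closed form on $B$. The transgression form between two such connections also vanishes near the boundary, so the resulting class $\ell_i(E)$ is well defined.

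The same description shows that $\ell_i$ is additive. Suppose that $V_1,\ldots,V_r$ are disjoint compact submanifolds of $M$ of codimension zero, and that $E_j\to B_j$ is a $V_j$-bundle trivialized near the boundary. Gluing these to the trivial bundle with fiber $M\setminus\bigcup V_j$ gives an $M$-bundle $E$ over $B_1\times\cdots\times B_r$, and
\begin{equation}\label{eqn:additive}
\ell_i(E)=\sum_j\pr_j^*\,\ell_i(E_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $1\le i\le k$, and let $(N,\Delta)$ be as in Section \ref{sec:nodal} with $s$ large. By Lemmas \ref{lem:monoid} and \ref{lem:sphere}, Proposition \ref{prop:positive} applies with $d=4i+2$ and $\gamma=\gamma_i$. By Lemma \ref{lem:pullback}, we obtain a bundle of Lefschetz fibrations over a closed connected oriented $4i$-manifold $B_i$ on which $\ell_i$ is non-zero. Over the disc $D\subset S^2$ this bundle is the product $B_i\times D\times\Sigma_g$. Removing the part over a smaller open disc leaves a bundle $E_i\to B_i$ that is trivialized near the boundary. Its fiber is a Lefschetz fibration $W_i\to D^2$ with trivial boundary monodromy, and by \eqref{eqn:additive}
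\[\langle\ell_i(E_i),[B_i]\rangle\neq0.\]

Let $W\to D^2$ be the Lefschetz fibration whose monodromy factorization is the concatenation of $k$ copies of that of each of $W_1,\ldots,W_k$. It contains $k$ copies of each $W_i$, all disjoint. For a partition $\lambda=(\lambda_1,\ldots,\lambda_r)$ of $n\le k$, we insert the bundles $E_{\lambda_j}$ in distinct copies. This gives a map
\[B_\lambda\coloneqq B_{\lambda_1}\times\cdots\times B_{\lambda_r}\lra B\Diff_\partial(W).\]

For another partition $\mu$ of $n$, put $\ell_\mu=\prod_a\ell_{\mu_a}$ and expand using \eqref{eqn:additive}. A term can be non-zero on $[B_\lambda]$ only if it distributes the parts of $\mu$ among the factors so that those assigned to the $j$th factor add up to $\lambda_j$. Thus $\langle\ell_\mu,[B_\lambda]\rangle=0$ unless $\mu$ refines $\lambda$. If $\mu=\lambda$, the pairing is a positive integer multiple of $\prod_j\langle\ell_{\lambda_j}(E_{\lambda_j}),[B_{\lambda_j}]\rangle$, which is non-zero. So the matrix of these pairings is triangular and invertible, and the monomials $\ell_\mu$ of degree $4n$ are linearly independent.
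\end{proof}

It remains to find $W$ inside $X(m)$. Recall that two words in the Dehn twists of $\Sigma_g$ are \emph{Hurwitz equivalent}, written $\sim$, if they are related by the moves $(a,b)\leftrightarrow(b,a^b)$ on adjacent letters, where $a^b=b^{-1}ab$. Hurwitz equivalent words describe isomorphic Lefschetz fibrations over $D^2$ \cite[\S8.2]{GS}. We write $w^{[m]}$ for the concatenation of $m$ copies of a word $w$. The next lemma is standard; compare \cite{Auroux}.

\begin{lem}\label{lem:hurwitz}
Let $w$ be a word in right-handed Dehn twists whose product is $1$ and whose letters generate $G$. For any right-handed twists $s_1,\ldots,s_m$ about non-separating curves, $w^{[m]}$ is Hurwitz equivalent to a word beginning with $(s_1,\ldots,s_m)$.
\end{lem}

\begin{proof}
For a letter $a$ and a word $v$ with product $\bar v$, we have $(a,v)\sim(v,a^{\bar v})$ and $(v,a)\sim(a,v^a)$. In particular, $w$ can be moved past any word without changing either of them. Writing $w=(t,v)$, so that $\bar v=t^{-1}$, we also get
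\[w\sim(v,t)\sim(t,v^t)=w^t.\]
So $w$ is equivalent to its cyclic permutations, and to its conjugate by any of its letters. The elements $h$ with $w^h\sim w$ form a subgroup, which is therefore all of $G$.

Some letter of $w$ is a twist about a non-separating curve, since the other twists act trivially on $H_1(\Sigma_g)$. After a cyclic permutation and a conjugation, it follows that $w\sim(s_m,w')$ for some word $w'$. By induction $w^{[m-1]}\sim(s_1,\ldots,s_{m-1},v')$ for some word $v'$, and so
\[w^{[m]}\sim(s_1,\ldots,s_{m-1},v',w)\sim(s_1,\ldots,s_{m-1},w,v')\sim(s_1,\ldots,s_m,w',v').\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $W$ be as in Theorem \ref{thm:local}, and let $m_0$ be its number of singular fibers. Apply Lemma \ref{lem:hurwitz} to the factorizations of $X$ and $W$. For every $m\geq m_0$, it shows that $W$ is isomorphic to the part of $X(m)$ lying over a disc in $S^2$. Theorem \ref{thm:local} now applies.
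\end{proof}

\begin{rmk}\label{rmk:irreducible}
The group $\pi_1(X(m))$ is a quotient of $\pi_1(\Sigma_g)$ in which the vanishing cycles and their images under the monodromy are trivial. These include all non-separating curves, so $X(m)$ is simply connected. It is symplectic \cite[\S10.2]{GS}. For $m\geq2$ it is minimal by a theorem of Usher \cite{Usher}, and hence irreducible \cite{HK}.
\end{rmk}

\begin{example}\label{ex:tridegree}
Let $a,b\geq3$ with $\gcd(a-2,b-2)=1$. Smooth curves of bidegree $(a,b)$ in $\C P^1\times\C P^1$ have genus $g=(a-1)(b-1)$ and are not hyperelliptic, and their adjoint line bundle is primitive. So the monodromy of this linear system is the whole mapping class group \cite{CL,Salter}. By Zariski's theorem the same holds for a general pencil in it, whose total space $X$ is a hypersurface of tridegree $(a,b,1)$ in $(\C P^1)^3$. Pulling back along an $m$-fold cyclic cover of $\C P^1$ branched at two regular values shows that $X(m)$ is a smooth hypersurface of tridegree $(a,b,m)$. Its canonical bundle is ample if $m\geq3$. For example, Theorem \ref{thm:B} applies to tridegree $(3,9,m)$ for large $m$. The $K3$ manifold has tridegree $(2,2,2)$.
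\end{example}

\begin{rmk}
By Donaldson's theorem \cite{Donaldson}, every closed symplectic $4$-manifold has blow-ups that admit Lefschetz fibrations of arbitrarily large genus. The fiber sum of such a fibration with $W\cup(D^2\times\Sigma_g)$ contains $W$, so Theorem \ref{thm:local} applies to it. Thus fiber sum with a fixed Lefschetz fibration plays the role of connected sum with copies of $S^2\times S^2$ in \cite{GRW}, and it stays within symplectic manifolds.
\end{rmk}

\section{Nielsen realization}\label{sec:nielsen}

The group $\Mod(M)$ acts on $H^2(M;\R)$ preserving the intersection form. The associated flat bundle over $B\Mod(M)$ splits as a sum $\eta_+\oplus\eta_-$ of a positive and a negative definite subbundle. As in \cite{GKT}, we put
\[x_{4i}\coloneqq\ph_{4i}(\eta_+)-\ph_{4i}(\eta_-)\in H^{4i}(B\Mod(M);\Q),\]
where $\ph_{4i}$ is the degree $4i$ part of the Pontryagin character. Atiyah's family signature theorem \cite[\S4]{Atiyah} says that the pullback of $x_{4i}$ to $B\Diff(M)$ is a non-zero rational multiple of $\kappa_{\ca L_{i+1}}$.

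\begin{thm}\label{thm:nielsen}
Let $W$ be as in Theorem \ref{thm:local} for $k=2$ and some $g\geq16$. If a closed oriented $4$-manifold $M$ contains $W$, then $\Diff(M)\to\Mod(M)$ does not split over any subgroup of finite index.
\end{thm}

\begin{proof}
Reversing the orientation of $M$ if necessary, we may assume that the embedding preserves orientations. By Theorem \ref{thm:local} the class $\kappa_{\ca L_3}\in H^8(B\Diff(M);\Q)$ is non-zero, and therefore so is $x_8\in H^8(B\Mod(M);\Q)$. By transfer, $x_8$ restricts non-trivially to every subgroup $\Gamma\le\Mod(M)$ of finite index.

Suppose that $\sigma\colon\Gamma\to\Diff(M)$ is a lift of the inclusion of $\Gamma$. It defines a flat $M$-bundle over $B\Gamma$, whose class $\kappa_{\ca L_3}$ is a non-zero multiple of $x_8|_\Gamma$. The vertical tangent bundle of a flat bundle is the normal bundle of a $C^2$-foliation, here of codimension $4$. By Bott's theorem \cite{Bott}, every polynomial of degree greater than $8$ in its rational Pontryagin classes vanishes. Since $\ca L_3$ has degree $12$, we get $x_8|_\Gamma=0$, a contradiction.
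\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
As in the proof of Theorem \ref{thm:A}, the manifold $X(m)$ contains $W$ for all large $m$. Now apply Theorem \ref{thm:nielsen}.
\end{proof}

\begin{rmk}\label{rmk:borel}
Each further summand increases $b^\pm(X(m))$ by $b^\pm(X)+2g-1$. So for large $m$, Borel's stability theorem \cite{Borel} identifies the rational cohomology of the automorphism group of the intersection form of $X(m)$ with $\Q[x_4,x_8,\ldots]$ in degrees $*\le4k$. By Theorem \ref{thm:A}, in these degrees it injects into the rational cohomology of both $B\Mod(X(m))$ and $B\Diff(X(m))$.
\end{rmk}

\begin{rmk}
The deduction of Theorem \ref{thm:nielsen} from the non-vanishing of $\kappa_{\ca L_3}$ is Morita's argument for surfaces \cite{Morita}, in the form given for the $K3$ manifold in \cite{GKT}.
\end{rmk}

\begin{thebibliography}{EVW16}

\bibitem[AB25]{AB} M.~Arabadji and R.~\.I.~Baykur, \emph{Nielsen realization in dimension four and projective twists}, Adv. Math. \textbf{463} (2025), 110112.

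\bibitem[Ati69]{Atiyah} M.~F.~Atiyah, \emph{The signature of fibre-bundles}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem[Aur05]{Auroux} D.~Auroux, \emph{A stable classification of Lefschetz fibrations}, Geom. Topol. \textbf{9} (2005), 203--217.

\bibitem[Bar23]{Baraglia} D.~Baraglia, \emph{Tautological classes of definite 4-manifolds}, Geom. Topol. \textbf{27} (2023), 641--698.

\bibitem[BK23]{BK} D.~Baraglia and H.~Konno, \emph{A note on the Nielsen realization problem for K3 surfaces}, Proc. Amer. Math. Soc. \textbf{151} (2023), 4079--4087.

\bibitem[Bia24]{Bianchi} A.~Bianchi, \emph{Deloopings of Hurwitz spaces}, Compos. Math. \textbf{160} (2024).

\bibitem[Bor74]{Borel} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem[Bot70]{Bott} R.~Bott, \emph{On a topological obstruction to integrability}, Global Analysis, Proc. Sympos. Pure Math. XVI, Amer. Math. Soc., 1970, 127--131.

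\bibitem[BK72]{BousfieldKan} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BFH26]{BFH} A.~Brown, D.~Fisher and S.~Hurtado, \emph{Zimmer's conjecture for non-uniform lattices: escape of mass and growth of cocycles}, Geom. Funct. Anal. (2026).

\bibitem[CL18]{CL} R.~Cr\'etois and L.~Lang, \emph{The vanishing cycles of curves in toric surfaces I}, Compos. Math. \textbf{154} (2018), 1659--1697.

\bibitem[DM69]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[Don99]{Donaldson} S.~K.~Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999), 205--236.

\bibitem[EVW16]{EVW} J.~S.~Ellenberg, A.~Venkatesh and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. (2) \textbf{183} (2016), 729--786.

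\bibitem[FL24]{FL} B.~Farb and E.~Looijenga, \emph{The Nielsen realization problem for K3 surfaces}, J. Differential Geom. \textbf{127} (2024), 505--549.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[GRW17]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. (2) \textbf{186} (2017), 127--204.

\bibitem[GKT21]{GKT} J.~Giansiracusa, A.~Kupers and B.~Tshishiku, \emph{Characteristic classes of bundles of K3 manifolds and the Nielsen realization problem}, Tunis. J. Math. \textbf{3} (2021), 75--92.

\bibitem[GS99]{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[HK06]{HK} M.~J.~D.~Hamilton and D.~Kotschick, \emph{Minimality and irreducibility of symplectic four-manifolds}, Int. Math. Res. Not. (2006), Art. ID 35032.

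\bibitem[Kon24]{Konno} H.~Konno, \emph{Dehn twists and the Nielsen realization problem for spin 4-manifolds}, Algebr. Geom. Topol. \textbf{24} (2024), 1739--1753.

\bibitem[LS26]{LinSha} Y.~Lin and Y.~Sha, \emph{On the homotopy coherent Nielsen realization problem for K3-type 4-manifolds}, arXiv:2606.24482.

\bibitem[MW07]{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. (2) \textbf{165} (2007), 843--941.

\bibitem[MS76]{MS} D.~McDuff and G.~Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. \textbf{31} (1976), 279--284.

\bibitem[Mil86]{Miller} E.~Y.~Miller, \emph{The homology of the mapping class group}, J. Differential Geom. \textbf{24} (1986), 1--14.

\bibitem[MM65]{MM} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

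\bibitem[Mor87]{Morita} S.~Morita, \emph{Characteristic classes of surface bundles}, Invent. Math. \textbf{90} (1987), 551--577.

\bibitem[Sal19]{Salter} N.~Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, Invent. Math. \textbf{216} (2019), 153--213.

\bibitem[Ush06]{Usher} M.~Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006), Art. ID 49857.

\bibitem[Wah13]{Wahl} N.~Wahl, \emph{Homological stability for mapping class groups of surfaces}, Handbook of Moduli, Vol.~III, Int. Press, 2013, 547--583.

\end{thebibliography}

\end{document}
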